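\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ek}{{\rm e}_k}
\newcommand{\eo}{{\rm e}_1}
\newcommand{\YY}{\mathcal Y}
\newcommand{\GG}{\mathcal G}
\newcommand{\zin}{z^{in}}
\newcommand{\din}{\delta^{in}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Interacting bubbles from the conservation laws]
{Strongly interacting bubbles for the mass critical NLS\\ from the conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
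For every $K\ge2$, Martel and Rapha\"el found a solution of the cubic Schr\"odinger
equation $i\pa_tu+\Delta u+|u|^2u=0$ on $\RR^2$ made of $K$ solitary waves that
concentrate at the vertices of a regular polygon, with
$\|\nabla u(t)\|_{L^2}$ of order $\log t$ as $t\to+\infty$.
We give a short proof of their theorem. We start from a real multiple of a sum of
ground states, normalized to have zero energy. The conservation laws then bound the
square of the remainder by the interaction energy of the bubbles. The change of scale is
driven by the $L^2$ overlap of the bubbles, which exceeds the interaction energy by a
factor comparable to their rescaled distance. One differential inequality therefore
determines the blow up rate. No corrected profile, modified energy or topological
argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
This paper is about the focusing equation
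\begin{equation}\label{nls}
i\pa_tu+\Delta u+|u|^2u=0,\qquad (t,x)\in\RR\times\RR^2,
\end{equation}
whose scaling preserves the $L^2$ norm. The mass and the energy are
\[
M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac14\int|u|^4 .
\]
We use the following facts on the Cauchy problem \cite[Chapters 4 and 6]{Ca}.
Each $u_0\in H^1$ generates a maximal solution
$u\in C(I,H^1)\cap C^1(I,H^{-1})$, which conserves $M$ and $E$, and whose $H^1$ norm
tends to infinity at a finite endpoint of $I$. On a bounded interval $J$, uniqueness
holds in $L^\infty(J,H^1)\cap W^{1,\infty}(J,H^{-1})$. If $u_0$ lies in
$\Sigma=\{f\in H^1: xf\in L^2\}$, then $u\in C(I,\Sigma)$ and
\begin{equation}\label{virial}
\|xu(t)\|_{L^2}^2=\|xu_0\|_{L^2}^2+4t\im\int \bar u_0\,x\cdot\nabla u_0+8E(u_0)\,t^2 .
\end{equation}
If $u\in C((0,+\infty),\Sigma)$ is a solution, so is its pseudo-conformal transform
\begin{equation}\label{pc}
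w(t,x)=\frac1{|t|}\,u\Big(\frac1{|t|},\frac x{|t|}\Big)e^{-i\frac{|x|^2}{4|t|}},\qquad t<0 .
\end{equation}
The ground state $Q$ is the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$,
unique by \cite{Kw}.

\subsection{Blow up with one bubble}
Solutions with $M(u)<M(Q)$ are global \cite{We83}. Applying \eqref{pc} to $e^{it}Q$
gives a solution of mass $M(Q)$ that blows up at the rate $|t|^{-1}$, and up to
symmetries no other $H^1$ solution of this mass blows up in finite time \cite{Me93}.
Slightly above this mass one finds further solutions with the same rate \cite{BW},
and the stable log-log regime \cite{MeRa05,MeRa06}.

\subsection{Blow up with several bubbles}
Both regimes can be made to occur at several distinct points \cite{Me90,Fan}, and the
bubbles then do not affect each other's rate. Martel and Rapha\"el \cite{MR} discovered
a regime in which the blow up is caused by the interaction itself. Their method is
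presented in the notes \cite{Ma}. It has been adapted to non critical powers \cite{Ng},
to the critical gKdV equation \cite{LY} and to fractional equations \cite{Zh}.
We know of no other proof of their result.

\subsection{Main results}
Fix an integer $K\ge2$, and for $k=1,\dots,K$ let
\[
\ek=\Big(\cos\frac{2\pi(k-1)}K,\ \sin\frac{2\pi(k-1)}K\Big),\qquad
\kappa=\min_{j\ne k}|{\rm e}_j-\ek|=2\sin\frac\pi K .
\]
The next two statements contain Theorem~1 and Corollary~2 of \cite{MR}.

\begin{theorem}[Logarithmic growth]\label{thm}
There are a solution $u\in C([0,+\infty),\Sigma)$ of \eqref{nls} and continuous
functions $\lambda(t)>0$, $\gamma(t)\in\RR$, $x_k(t)\in\RR^2$ such that, as $t\to+\infty$,
\begin{gather}
\Big\|u(t)-e^{i\gamma(t)}\sum_{k=1}^K\frac1{\lambda(t)}
Q\Big(\frac{\cdot-x_k(t)}{\lambda(t)}\Big)\Big\|_{H^1}\lesssim\frac1{t\log^2t},\label{t1}\\
\frac1{\lambda(t)}=\log t+\frac{11}4\log\log t+O(1),\qquad
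\Big|x_k(t)-\frac2\kappa\,\ek\Big|\lesssim\frac1{\log t}.\label{t2}
\end{gather}
Thus $\lambda(t)=(1+o(1))/\log t$, the centers converge to the vertices of a regular
$K$-gon, and
\begin{equation}\label{t3}
\|\nabla u(t)\|_{L^2}=(1+o(1))\,K^{\frac12}\|\nabla Q\|_{L^2}\log t .
\end{equation}
Moreover $M(u)=KM(Q)$, $E(u)=0$, and $\|xu(t)\|_{L^2}$ is bounded.
\end{theorem}

\begin{corollary}[Collision in finite time]\label{cor}
The transform $w\in C((-\infty,0),\Sigma)$ of this solution by \eqref{pc} satisfies,
as $t\uparrow0$,
\[
\|\nabla w(t)\|_{L^2}=(1+o(1))\,K^{\frac12}\|\nabla Q\|_{L^2}\Big|\frac{\log|t|}t\Big|,
\qquad |w(t)|^2\rightharpoonup KM(Q)\,\delta_{x=0}.
\]
\end{corollary}

\noindent{\it Comments on the results and on the proof.}

\medskip
\noindent{\it 1. The mechanism.}
In rescaled variables the solution is $R+\e$, where $R$ is the plain sum of $K$ ground
states placed on a polygon of radius $z\gg1$. The interaction energy has size
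$\delta^2=z^{-1/2}e^{-\kappa z}$, and the conservation laws give
$\|\e\|_{H^1}^2\lesssim\delta^2$. The overlap $m=M(R)-KM(Q)$ is larger:
$m\gtrsim z\delta^2$. Since the total mass is $KM(Q)+O(\delta^2)$, the remainder has to
compensate for the overlap. This forces the variable $b$ that governs the change of
scale to satisfy
\[
\lambda^2\dot b=-\frac mK+O(\delta^2).
\]
Every term quadratic in $\e$ falls into the $O(\delta^2)$ and is beaten by the factor
$z$. The lower bound on $m$ is all we need. Unknown multiplicative constants in the
resulting law for $\dot z$ change $z\approx\frac2\kappa\log t$ only by $O(1)$.

\medskip
\noindent{\it 2. Comparison with the original proof.}
The proof in \cite{MR} uses a corrected profile with five parameters, sharp asymptotics
of the interaction integrals, an energy functional modified by localized momenta, a
topological choice of the data, and an exterior estimate for the bound in $\Sigma$.
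None of these appears below. We modulate only scale, position and phase. Our data are
explicit, and \eqref{virial} makes their variance exactly constant in time.
The estimates \eqref{t2} are slightly more precise than those stated in \cite{MR}.
On the other hand, \cite{MR} also identifies the leading part of $\e$, a quadratic
phase. The theorem does not require this and we do not recover it. We do not claim that
the two constructions give the same solution.

\medskip
\noindent{\it 3. Sources of the ideas.}
The polygonal configuration is from \cite{MR}. The role of the mass is also visible
there, and in \cite{Zh}: the correction of the profile is tuned so as to keep its mass
almost constant. Construction by compactness from backwards solutions goes back to Merle
\cite{Me90}. Bounding the remainder by the interaction through a conservation law, and
then studying differential inequalities for the parameters, is the approach to threshold
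dynamics of Jendrej and Lawrie \cite{JL}, Jendrej \cite{Je}, and Jendrej, Kowalczyk and
Lawrie \cite{JKL}. It can be used to construct solutions \cite{Ro}, and the picture of
solitons released from rest at a large distance is recalled in \cite[Section~1.2]{JKL}.
In those works the errors are as large as the force, and must be cancelled by a localized
virial or momentum term. Our observation is that for \eqref{nls} the overlap makes this
unnecessary. The use of $\im\int\e\,\Lambda Q$ together with the conservation laws comes
from Merle and Rapha\"el \cite{MeRa05}.

\subsection{Notation}
We write $\la f,g\ra=\re\int f\bar g$, $\|f\|=\|f\|_{L^2}$,
$\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2$, $M_Q=M(Q)$ and $\Lambda=1+y\cdot\nabla$.
The action and its gradient are
\[
S=E+\tfrac12M,\qquad S'(v)=-\Delta v+v-|v|^2v .
\]
Constants in $\lesssim$ and $O(\cdot)$ depend only on $K$ and on fixed test functions,
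and $A\asymp B$ means $A\lesssim B\lesssim A$. Let $\YY$ be the space of smooth complex
functions that are $O(e^{-9|y|/10})$ together with each of their derivatives.

Besides the Cauchy theory, we quote only the following classical properties of one
ground state. First (see \cite{GNN,We83}), each derivative of $Q$ is $O(e^{-|y|})$, and
\begin{equation}\label{Q}
Q(y)\asymp(1+|y|)^{-\frac12}e^{-|y|},\qquad \|\nabla Q\|^2=\frac12\int Q^4=M_Q .
\end{equation}
Second, the operator $Lf=-\Delta f+f-Q^2(2f+\bar f)$ is symmetric for
$\la\cdot,\cdot\ra$, and direct computation gives
\begin{equation}\label{L}
L(\Lambda Q)=-2Q,\qquad L(i|y|^2Q)=-4i\Lambda Q,\qquad \la Q,\Lambda Q\ra=0 .
\end{equation}
Third, there is $\nu\in(0,1)$ such that for all $f\in H^1$,
\begin{equation}\label{coer1}
\la Lf,f\ra\ge\nu\|f\|_{H^1}^2-\nu^{-1}\big(\la f,Q\ra^2+\la f,|y|^2Q\ra^2
+|\la f,yQ\ra|^2+\la f,iQ\ra^2\big).
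\end{equation}
For $\re f$ this is Weinstein's estimate \cite{We85} (see also \cite{Kw,CGNT}).
For $\im f$ it says that $0$ is the lowest eigenvalue of $-\Delta+1-Q^2$, simple and
isolated, with eigenfunction $Q>0$.

Finally we set
\[
(A_1,A_2,A_3)=(\Lambda,\ \pa_{y_1},\ i),\qquad
(\phi_1,\phi_2,\phi_3)=(|y|^2Q,\ y_1Q,\ iQ).
\]
The operators $A_l$ are antisymmetric and preserve $\YY$. By parity and integration by parts,
\begin{equation}\label{diag}
\big(\la A_lQ,\phi_j\ra\big)_{j,l}=\operatorname{diag}\big(-\|yQ\|^2,\ -\tfrac12M_Q,\ M_Q\big).
\end{equation}

\subsection{Outline of the paper}
Section~\ref{s2} collects the properties of a sum of ground states. Section~\ref{s3}
follows backwards in time the solution issued from such a sum, with estimates that do not
depend on the initial separation. In Section~\ref{s4} this separation is sent to infinity.

\section{Approximate solution}\label{s2}

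\subsection{The sum of ground states and its interactions}
We put the first bubble at the origin. For large $z$, let
\[
\omega_k=z(\ek-\eo),\qquad Q_k=Q(\cdot-\omega_k),\qquad R=R_z=\sum_kQ_k ,
\]
so that $Q_1=Q$, and define
\[
\delta=\delta(z)=z^{-\frac14}e^{-\frac\kappa2z},\qquad
F=R^3-\sum_kQ_k^3=-S'(R),\qquad m=M(R)-KM_Q .
\]
Let $\GG$ be the group generated by the rotation through $2\pi/K$ and the reflection in
the axis $\RR\eo$. We call $f$ \emph{$z$-symmetric} if $f(\cdot-z\eo)$ is
$\GG$-invariant. Such a function is even in $y_2$, and $\la f,R\ra=K\la f,Q\ra$.
The function $R$ itself is $z$-symmetric.

\begin{lemma}[Interactions]\label{l:int}
For large $z$ and $\phi\in\YY$,
\begin{gather}
0\le F\lesssim\delta^2R,\qquad
\|(R-Q)\phi\|_{L^1}+\|(R-Q)\phi\|_{L^2}\lesssim\delta^{\frac32},\label{i1}\\
z\delta^2\lesssim m\lesssim\delta^{\frac32},\qquad
S(R)=\tfrac K2M_Q+O(\delta^2).\label{i2}
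\end{gather}
Moreover, the number $\mu=\mu(z)>0$ defined by $E(\mu R)=0$ satisfies
\begin{equation}\label{i3}
\mu=1+O(\delta^{\frac32}),\qquad M(\mu R)=KM_Q+O(\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{step 1.} Upper bounds. For $j\ne k$ we have
$|y-\omega_j|+|y-\omega_k|\ge\kappa z$, and one of the two terms is at least
$\kappa z/2$. Hence $Q_jQ_k\lesssim\delta^2$ by \eqref{Q}. Each monomial of $F$ contains
such a product, which gives the bound on $F$. For the same reason, both
$\|R\|_{H^1}^2=\sum_{j,k}\int Q_j^3Q_k$ and $\int R^4$ equal $K\int Q^4+O(\delta^2)$:
\begin{equation}\label{norms}
\|R\|_{H^1}^2=2KM_Q+O(\delta^2),\qquad \int R^4=2KM_Q+O(\delta^2).
\end{equation}
The estimate of $S(R)$ follows. For $k\ge2$,
\[
|\phi|Q_k\lesssim e^{-\frac9{10}|y|-|y-\omega_k|}
\le e^{-\frac45\kappa z}e^{-\frac1{10}|y|}\lesssim\delta^{\frac32}e^{-\frac1{10}|y|}.
\]
This completes \eqref{i1}, and shows that $m=K\int(R-Q)Q\lesssim\delta^{3/2}$.

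\smallskip
\noindent\textbf{step 2.} Lower bound on the overlap. Let $d=|\omega_2|=\kappa z$.
Consider the points $y=\theta\omega_2+h$ with $\frac14\le\theta\le\frac34$,
$h\perp\omega_2$ and $|h|\le d^{1/2}$. They form a rectangle of area $d^{3/2}$, on which
$|y|\le\theta d+2$ and $|y-\omega_2|\le(1-\theta)d+2$. There
$Q_1Q_2\gtrsim d^{-1}e^{-d}$ by \eqref{Q}. Therefore
$m\ge\int Q_1Q_2\gtrsim d^{1/2}e^{-d}\asymp z\delta^2$.

\smallskip
\noindent\textbf{step 3.} Normalization. By \eqref{norms},
\begin{equation}\label{gradR}
\|\nabla R\|^2=KM_Q-m+O(\delta^2),\qquad
\mu^2=\frac{2\|\nabla R\|^2}{\int R^4}=1-\frac m{KM_Q}+O(\delta^2).
\end{equation}
Thus $M(\mu R)=\mu^2(KM_Q+m)=KM_Q+O(m^2+\delta^2)$, and $m^2\lesssim\delta^3$.
\end{proof}

\subsection{Coercivity}
Set
\[
W(f)=3(\re f)^2+(\im f)^2,\qquad N(f)=\la f,Q\ra^2+\sum_{j=1}^3\la f,\phi_j\ra^2 .
\]
The next lemma is the usual localization of \eqref{coer1}; compare \cite{MMT}.

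\begin{lemma}[Coercivity]\label{l:coer}
For large $z$ and every $z$-symmetric $\e\in H^1$,
\[
\|\e\|_{H^1}^2-\int R^2W(\e)\ge\frac\nu2\|\e\|_{H^1}^2-\frac{2K}\nu N(\e).
\]
\end{lemma}

\begin{proof}
Take a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ near $0$ and supported in
$\{|y|<\kappa/2\}$. The functions $\chi_k=\chi((\cdot-\omega_k)/z)$ have disjoint
supports. Since $f=\chi_1\e$ is even in $y_2$, \eqref{coer1} reads
\[
\int Q^2W(f)\le(1-\nu)\|f\|_{H^1}^2+\nu^{-1}N(f).
\]
Multiplying by $K$ and using the symmetry, we get
\[
\int\sum_k\chi_k^2Q_k^2\,W(\e)\le(1-\nu)\sum_k\|\chi_k\e\|_{H^1}^2+K\nu^{-1}N(f).
\]
As $z\to+\infty$, we have $\|R^2-\sum_k\chi_k^2Q_k^2\|_{L^\infty}\to0$ and, uniformly in $\e$,
\[
\sum_k\|\chi_k\e\|_{H^1}^2\le(1+O(z^{-1}))\|\e\|_{H^1}^2,\qquad
N(f)\le2N(\e)+o(1)\|\e\|^2 .
\]
The lemma follows.
\end{proof}

\subsection{Modulation}
Let $u$ be a $\GG$-invariant $H^1$ solution of \eqref{nls}. To a time $t$ and parameters
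$p=(\lambda,r,\gamma)\in(0,+\infty)^2\times\RR$ we associate
\begin{equation}\label{dec}
v(y)=e^{-i\gamma}\lambda\,u(t,r\eo+\lambda y),\qquad z=\frac r\lambda,\qquad \e=v-R_z .
\end{equation}
Then $\e$ is $z$-symmetric, $M(v)=M(u)$ and $E(v)=\lambda^2E(u)$.
Put $G(t,p)=(\la v,\phi_j\ra)_{j=1,2,3}$.

\begin{lemma}[Modulation]\label{l:mod}
The map $G$ is $C^1$, and its first derivatives are locally Lipschitz in $p$.
The matrix $\pa_pG$ is invertible wherever $z^{-1}+\|\e\|_{H^1}$ is small enough.
Along any $C^1$ curve $p(t)$, and for $\phi\in\YY$,
\begin{equation}\label{eqv}
\lambda^2\frac d{dt}\la v,\phi\ra=\la S'(v),i\phi\ra+\sum_{l=1}^3a_l\la A_lv,\phi\ra,
\qquad a=(\lambda\dot\lambda,\ \lambda\dot r,\ 1-\lambda^2\dot\gamma).
\end{equation}
\end{lemma}

\begin{proof}
We have $\la v,\phi\ra=\la u(t),e^{i\gamma}\lambda^{-1}\phi((\cdot-r\eo)/\lambda)\ra$.
The first factor is $C^1$ in $t$ with values in $H^{-1}$, and the second is smooth in $p$
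with values in $H^1$. This gives the regularity. At fixed $p$, respectively at fixed $t$,
\[
\lambda^2\pa_tv=-iS'(v)+iv,\qquad
(\lambda\pa_\lambda v,\ \lambda\pa_rv,\ -\pa_\gamma v)=(A_1v,\ A_2v,\ A_3v),
\]
and the chain rule yields \eqref{eqv}. By antisymmetry and \eqref{i1},
\begin{equation}\label{Av}
\la A_lv,\phi\ra=\la A_lQ,\phi\ra-\la R-Q+\e,A_l\phi\ra
=\la A_lQ,\phi\ra+O(\delta^{\frac32}+\|\e\|).
\end{equation}
Together with \eqref{diag}, this proves that $\pa_pG$ is invertible.
\end{proof}

\section{Backwards uniform estimates}\label{s3}

For large $\zin$, let $\lambda^{in}=2/(\kappa\zin)$ and $\din=\delta(\zin)$.
Let $u$ be the solution of \eqref{nls} with
\begin{equation}\label{data}
u(0,x)=\frac{\mu(\zin)}{\lambda^{in}}\sum_kQ\Big(\frac{x-\frac2\kappa\ek}{\lambda^{in}}\Big).
\end{equation}
By uniqueness, $u$ is $\GG$-invariant. The data are real and have zero energy, so by
\eqref{i3} and \eqref{virial}, as long as $u$ exists,
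\begin{equation}\label{cons}
E(u)=0,\qquad M(u)=KM_Q+O((\din)^2),\qquad \|xu(t)\|=\|xu(0)\|\lesssim1 .
\end{equation}
We use the decomposition \eqref{dec}, where $p(t)$ is the maximal solution of
\[
\dot p=-(\pa_pG)^{-1}\pa_tG,\qquad p(0)=(\lambda^{in},2/\kappa,0).
\]
At $t=0$ we have $z=\zin$ and $v=\mu R$, so $\|\e(0)\|_{H^1}\lesssim(\din)^{3/2}$ and
Lemma~\ref{l:mod} shows that this Cauchy problem is well posed. By construction,
\begin{equation}\label{ortho}
\la v(t),\phi_j\ra=\la v(0),\phi_j\ra,\qquad j=1,2,3 .
\end{equation}
The natural time scale at separation $z$ will be
\[
\Theta(z)=\frac1{z^3\delta(z)}=z^{-\frac{11}4}e^{\frac\kappa2z}.
\]

\begin{proposition}[Uniform estimates]\label{prop}
There is $z_*>0$, depending only on $K$, with the following property. For every
$\zin\ge z_*+2$ there are times $-T<t_1<0$ such that $u$ and $p$ exist on $[-T,0]$,
$z(t_1)=\zin-1$, and for all $t\in[-T,t_1]$,
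\begin{equation}\label{unif}
\begin{gathered}
z\ge z_*,\qquad \Theta(z)\asymp1+t+T,\qquad \|\e\|_{H^1}\lesssim\delta(z),\\
\frac1\kappa\le r\le\frac3\kappa,\qquad \Big|r-\frac2\kappa\Big|\lesssim\frac1z,\qquad
|\dot p|\lesssim z^2 .
\end{gathered}
\end{equation}
The constants do not depend on $\zin$.
\end{proposition}

We prove this in the next four subsections. The number $z_*$ will be enlarged finitely
many times. Until the last step of the proof, implicit constants depend neither on $z_*$
nor on $\zin$.

\subsection{Bootstrap bounds}
The inequalities
\begin{equation}\label{BS}
z_*<z<\zin+1,\qquad \Big|r-\frac2\kappa\Big|<\frac1\kappa,\qquad \|\e\|_{H^1}<\frac1{z_*}
\end{equation}
hold at $t=0$. Let $(-T,0]$, with $0<T\le+\infty$, be the largest interval on which $u$ and
$p$ exist and \eqref{BS} holds. On this interval, with $\delta=\delta(z(t))$,
\begin{equation}\label{BS2}
\lambda\asymp z^{-1},\qquad \din\lesssim\delta .
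\end{equation}

\subsection{Control of the remainder}

\begin{lemma}[Consequences of the conservation laws]\label{l:eps}
On $(-T,0]$,
\begin{equation}\label{eps}
\|\e\|_{H^1}\lesssim\delta,\qquad 2\la\e,Q\ra=-\frac mK+O(\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cons} and \eqref{BS2}, $M(v)=KM_Q+O(\delta^2)$. Expanding $M(R+\e)$ gives
\begin{equation}\label{mass}
2K\la\e,Q\ra=2\la\e,R\ra=-m+O(\delta^2+\|\e\|^2).
\end{equation}
By \eqref{ortho}, \eqref{i1}, \eqref{i3} and \eqref{BS2},
\[
\la\e,\phi_j\ra=\la v(0)-Q,\phi_j\ra-\la R-Q,\phi_j\ra=O(\delta^{\frac32}).
\]
Since $m\lesssim\delta^{3/2}$, we obtain $N(\e)\lesssim\delta^2+\|\e\|^4$.
Next, $E(v)=0$, so \eqref{i2} gives $S(v)=\frac12M(v)=S(R)+O(\delta^2)$.
We compare this with the expansion
\[
S(v)=S(R)-\la F,\e\ra+\frac12\Big(\|\e\|_{H^1}^2-\int R^2W(\e)\Big)+O(\|\e\|_{H^1}^3).
\]
As $\|F\|\lesssim\delta^2$, Lemma~\ref{l:coer} yields
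$\|\e\|_{H^1}^2\lesssim\delta^2+\|\e\|_{H^1}^3$. For large $z_*$ the cubic term is
absorbed by \eqref{BS}. This is the first estimate, and the second now follows from
\eqref{mass}.
\end{proof}

\subsection{Control of the modulation equations}
Define
\[
b=\la v,i\Lambda Q\ra=\la\e,i\Lambda Q\ra,\qquad c_0=4\|yQ\|^{-2}.
\]
The two expressions for $b$ agree because $R$ is real. Note that $b(0)=0$, and that
$|b|\lesssim\delta$ by \eqref{eps}.

\begin{lemma}[Equations for the parameters]\label{l:ode}
On $(-T,0]$,
\begin{equation}\label{ode}
-\dot b\gtrsim z^3\delta^2,\qquad \lambda^2\dot z=c_0zb+O(\delta),\qquad
|\dot r|\lesssim z\delta,\qquad |\dot p|\lesssim z^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
S'(v)=L\e-F-(R^2-Q^2)(2\e+\bar\e)+O(|\e|^2+|\e|^3),
\]
where the last term is meant pointwise. By \eqref{i1} and \eqref{eps}, every term on the
right except $L\e$ contributes $O(\delta^2)$ when paired with a function of $\YY$.
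With \eqref{Av}, the identity \eqref{eqv} becomes
\begin{equation}\label{star}
\lambda^2\frac d{dt}\la v,\phi\ra=\la\e,L(i\phi)\ra+\sum_la_l\la A_lQ,\phi\ra
+O(\delta^2+\delta|a|),\qquad\phi\in\YY .
\end{equation}

For $\phi=\phi_1,\phi_2,\phi_3$ the left side vanishes by \eqref{ortho}. Then \eqref{diag}
gives $|a|\lesssim\delta+\delta|a|$, hence $|a|\lesssim\delta$. In view of \eqref{BS2},
this proves the bounds on $\dot r$ and $\dot p$.

For $\phi=\phi_1$, \eqref{L} and \eqref{diag} give more precisely
$0=-4b-\|yQ\|^2a_1+O(\delta^2)$. Since $z\delta\lesssim1$, we deduce
\[
\lambda^2\dot z=a_2-za_1=c_0zb+O(\delta).
\]

Finally take $\phi=i\Lambda Q$. Then $L(i\phi)=2Q$. The three products
$\la A_lQ,\phi\ra$ vanish: for $l=1,2$ because $A_lQ$ is real, and for $l=3$ because
$\la Q,\Lambda Q\ra=0$. Thus, by \eqref{eps},
\[
\lambda^2\dot b=2\la\e,Q\ra+O(\delta^2)=-\frac mK+O(\delta^2).
\]
Since $m\gtrsim z\delta^2$, for large $z_*$ we get $-\lambda^2\dot b\gtrsim z\delta^2$.
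We conclude using $\lambda\asymp z^{-1}$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop}}\ \par
\smallskip
\noindent\textbf{step 1.} The exit time. On $(-T,0]$, $b$ is bounded and $-\dot b$ is
bounded below by a positive number depending on $\zin$. Hence $T<+\infty$. By \eqref{BS},
$u$ is bounded in $H^1$ on $(-T,0]$, so it extends beyond $-T$. As $\dot p$ is bounded,
$p$ has a limit at $-T$. There $\pa_pG$ is invertible by Lemma~\ref{l:mod}, so $p$ also
extends beyond $-T$. Consequently \eqref{eps} and \eqref{ode} hold on $[-T,0]$, and one of
the inequalities in \eqref{BS} becomes an equality at $-T$. It is not the one on $\e$,
because $\|\e\|_{H^1}\lesssim\delta(z_*)$ and $z_*$ is large.

\smallskip
\noindent\textbf{step 2.} The law of $z$. From \eqref{ode} and $|b|\lesssim\delta$ we get
$|\dot z|\lesssim z^3\delta$. Therefore
\[
\Big|\frac d{dt}\delta(z)\Big|\lesssim\delta|\dot z|\lesssim z^3\delta^2\lesssim-\dot b .
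\]
Integrating over $[t,0]$ and using $b(0)=0$, we find
\[
b(t)\gtrsim|\delta(z(t))-\din| .
\]
If $|z-\zin|\ge1$, the larger of $\delta$ and $\din$ is at least $e^{\kappa/2}$ times the
smaller, and so $b\gtrsim\delta$. For large $z_*$, the term $c_0zb$ then dominates in the
equation for $z$:
\begin{equation}\label{zdot}
\dot z\asymp z^3\delta(z)>0\qquad\text{whenever } |z-\zin|\ge1 .
\end{equation}
In particular $z(-T)\ne\zin+1$, since equality would imply $\dot z(-T)\le0$.

\smallskip
\noindent\textbf{step 3.} The position. Let $[t_1,0]$ be the largest interval of this form
in $[-T,0]$ on which $z\ge\zin-1$. On it, $z\asymp\zin$ and $\delta\asymp\din$.
By \eqref{ode},
\[
(\zin)^3(\din)^2|t_1|\lesssim b(t_1)\lesssim\din,\qquad\text{whence}\qquad
\Big|r-\frac2\kappa\Big|\lesssim\zin\din|t_1|\lesssim(\zin)^{-2}\quad\text{on }[t_1,0].
\]
If $t_1>-T$, then $z(t_1)=\zin-1$, and \eqref{zdot} shows that $z\le\zin-1$ on all of
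$[-T,t_1]$. On this interval $|\dot r|\lesssim z\delta\lesssim\dot z/z^2$, so that
$|r(t)-r(t_1)|\lesssim1/z(t)$. In both cases,
\[
\Big|r-\frac2\kappa\Big|\lesssim\frac1z\le\frac1{z_*}\qquad\text{on }[-T,0].
\]
For large $z_*$, the inequality on $r$ in \eqref{BS} is thus strict at $-T$.

\smallskip
\noindent\textbf{step 4.} Conclusion. The only remaining possibility is $z(-T)=z_*$.
Since $z_*<\zin-1$, we have $t_1>-T$ and $z(t_1)=\zin-1$. For $z\ge z_*$ large,
$\Theta'(z)\asymp\Theta(z)$, so \eqref{zdot} says that
\[
\frac d{dt}\Theta(z(t))\asymp1\qquad\text{on }[-T,t_1].
\]
Hence $\Theta(z(t))\asymp\Theta(z_*)+t+T$. We now fix $z_*$, and \eqref{unif} is proved.
\qed

\section{Compactness arguments}\label{s4}

\subsection{Proof of Theorem~\ref{thm}}\ \par
\smallskip
\noindent\textbf{step 1.} A sequence of solutions. Apply Proposition~\ref{prop} with
$\zin=n$, and translate time so that $-T$ becomes $0$. We obtain solutions $u_n$ and
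parameters $p_n$ on intervals $[0,\tau_n]$. They satisfy \eqref{unif} with $t+T$ replaced
by $t$, and $\|xu_n(t)\|\lesssim1$ by \eqref{cons}. Since $1+\tau_n\asymp\Theta(n-1)$, we
have $\tau_n\to+\infty$. Subtracting a multiple of $2\pi$ from $\gamma_n$, we may assume
that $\gamma_n(0)\in[0,2\pi)$.

\smallskip
\noindent\textbf{step 2.} The limit. Fix $\tau>0$. On $[0,\tau]$, by \eqref{unif}, $z_n$ is
bounded, $p_n$ stays in a compact subset of $(0,+\infty)^2\times\RR$, and $\dot p_n$ is
bounded, all uniformly in $n$. Hence $u_n$ is bounded in $L^\infty([0,\tau],\Sigma)$ and,
by the equation, $\pa_tu_n$ is bounded in $L^\infty([0,\tau],H^{-1})$. By interpolation,
$(u_n)$ is equicontinuous in $L^2$, and the embedding $\Sigma\subset L^2$ is compact.
The Arzel\`a--Ascoli theorem and a diagonal extraction give, along a subsequence and
locally uniformly on $[0,+\infty)$,
\[
p_n\to p=(\lambda,r,\gamma),\qquad u_n\to u\quad\text{in }L^2 .
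\]
The $H^1$ bound gives convergence in $L^4$ as well. So $u$ solves \eqref{nls}, belongs to
$L^\infty([0,\tau],\Sigma)\cap W^{1,\infty}([0,\tau],H^{-1})$ for every $\tau$, and
$u(0)\in\Sigma$. By uniqueness and the blow up criterion, the maximal solution with data
$u(0)$ is global forward in time and equals $u$. In particular
$u\in C([0,+\infty),\Sigma)$.

Define $z$ and $\e$ from $u$ and $p$ by \eqref{dec}. For each $t$, $\e_n(t)\to\e(t)$ in
$L^2$. By weak lower semicontinuity of the norms, for all $t\ge0$,
\begin{equation}\label{lim}
\Theta(z)\asymp1+t,\qquad \Big|r-\frac2\kappa\Big|\lesssim\frac1z,\qquad
\|\e\|_{H^1}\lesssim\delta(z),\qquad \|xu(t)\|\lesssim1 .
\end{equation}
Moreover $M(u)=\lim M(u_n)=KM_Q$ by \eqref{cons}, and $E(u)=0$ because the polynomial
\eqref{virial} is bounded on $[0,+\infty)$.

\smallskip
\noindent\textbf{step 3.} Asymptotics. Let $t\to+\infty$. Recall that $z\ge z_*$. The first
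relation in \eqref{lim} reads $\frac\kappa2z-\frac{11}4\log z=\log t+O(1)$. Thus
$z\asymp\log t$, and
\[
\frac1\lambda=\frac zr=\frac\kappa2z+O(1)=\log t+\frac{11}4\log\log t+O(1).
\]
With $x_k(t)=r(t)\ek$, this and \eqref{lim} give \eqref{t2}. The function estimated in
\eqref{t1} is $e^{i\gamma}\lambda^{-1}\e((\cdot-r\eo)/\lambda)$. Its $H^1$ norm is at most
\[
\lambda^{-1}\|\e\|_{H^1}\lesssim z\,\delta(z)=\frac1{z^2\Theta(z)}\lesssim\frac1{t\log^2t}.
\]
Finally $\|\nabla u\|=\lambda^{-1}\|\nabla(R+\e)\|$, and
$\|\nabla R\|^2\to KM_Q=K\|\nabla Q\|^2$ by \eqref{gradR} and \eqref{Q}.
This proves \eqref{t3}. \qed

\subsection{Proof of Corollary~\ref{cor}}
By \eqref{pc} and Theorem~\ref{thm}, $M(w(t))=KM_Q$ and
\[
\|xw(t)\|=|t|\,\big\|xu(|t|^{-1})\big\|\lesssim|t| .
\]
Hence $|w(t)|^2\rightharpoonup KM_Q\,\delta_{x=0}$ as $t\uparrow0$.
Differentiating \eqref{pc} in $x$, we get
\[
\Big|\,\|\nabla w(t)\|-|t|^{-1}\big\|\nabla u(|t|^{-1})\big\|\,\Big|
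\le\frac{\|xw(t)\|}{2|t|}\lesssim1,
\]
and the blow up rate follows from \eqref{t3}. \qed

\end{document}
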